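# The branching capacity of a random walk range in $\mathbb Z^5$: an optimal invariance principle and a law of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Delmas and Hu proved that the branching capacity of the range of a random walk in $\mathbb Z^5$, divided by $\sqrt n$, converges in law. They assume a third moment for the walk, and symmetric displacements with tails $O(r^{-5})$ for the branching random walk. We prove the result under second moments alone, without symmetry, and show that these conditions are necessary. The convergence holds for the whole process and for all moments, and it extends to walks attracted to a stable law of any index in $(1,2]$. We also prove a law of the iterated logarithm with an explicit constant.

## 1. Introduction

Let $\mu$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty]$. Let $\theta$ be the step law of an irreducible random walk $S$ on $\mathbb Z^5$, with transition operator $P$ and Green function $g$. For finite $K\subset\mathbb Z^5$, let $u_K(x)$ be the probability that the $(\mu,\theta)$-branching random walk started at $x$ visits $K$.

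Zhu [16] defined the branching capacity $\operatorname{Bcap}(K)$ as a sum of escape probabilities. Under moment conditions he proved that it equals $\lim_{x\to\infty}u_K(x)/g(x,0)$. We use the formula
$$\operatorname{Bcap}(K)=\sum_x(u_K-Pu_K)(x).\tag{1.1}$$
Section 2 shows that (1.1) always makes sense. It equals Zhu's limit whenever that limit exists, and Zhu's sum whenever $\sigma^2<\infty$.

For compact $K\subset\mathbb R^5$, the Brownian snake capacity [3] is $\operatorname{BScap}(K)=\lim_{x\to\infty}|x|^3V_K(x)$, where $V_K$ is the maximal nonnegative solution of $\Delta V=2V^2$ on $K^c$. This normalization corresponds to the excursion length density $(2\pi t^3)^{-1/2}$ and gives the constant of [4]. With the normalization $\Delta V=4V^2$, which also appears in [3], $\operatorname{BScap}$ is halved and the constant in (1.2) must be doubled.

Let $\xi$ be another irreducible random walk on $\mathbb Z^5$, started at $0$, and write $\xi[0,t]=\{\xi_i:0\le i\le t\}$. When they exist, $M_\theta$ and $M_\xi$ denote the two covariance matrices.

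### Previous results

For simple random walks, Schapira [14] proved that $\mathbb E\operatorname{Bcap}(\xi[0,n])\asymp\sqrt n$. The strongest result I know is that of Bai, Delmas and Hu [4, Theorem 1.1]. It is the convergence of the second coordinate in Theorem 1 below at the single time $t=1$, with $b_n=\sqrt n$, under these assumptions:

- $\sigma^2<\infty$;
- $\theta$ is symmetric and $\theta(|y|>r)=O(r^{-5})$;
- $\xi$ is centered and aperiodic, with a finite third moment.

Asselah, Schapira and Sousi [1] compared $\operatorname{Bcap}$ with an inverse energy, up to constants, for bounded displacements. Aurillard [2] extended Zhu's theory to stable offspring laws. For the Newtonian capacity of simple random walk in $\mathbb Z^3$, convergence in law is due to Chang [6] and the law of the iterated logarithm to Dembo and Okada [8].

### New results

**Theorem 1.** Let $\sigma^2<\infty$ and let $\theta$ be centered with finite variance. Suppose that $\xi_n/b_n\to X_1$ in law, where $X$ is a strictly stable Lévy process of index $\alpha\in(1,2]$ and $X_1$ is not supported by a hyperplane. Put
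$$Z_t=\frac{8\pi^2\sqrt{\det M_\theta}}{\sigma^2}\operatorname{BScap}\big(M_\theta^{-1/2}\,\overline{X[0,t]}\big).\tag{1.2}$$
Then $Z$ is almost surely continuous, and positive for $t>0$, and
$$\Big(\frac{\xi_{\lfloor nt\rfloor}}{b_n},\frac{\operatorname{Bcap}(\xi[0,nt])}{b_n}\Big)_{t\ge0}\longrightarrow(X_t,Z_t)_{t\ge0}\quad\text{in law}.$$
The topology is Skorokhod's for the first coordinate and locally uniform for the second. For each $t$, all moments of the second coordinate converge to those of $Z_t$, which are finite.

This covers every centered $\xi$ with finite variance, with $b_n=\sqrt n$ and $X$ a Brownian motion of covariance $M_\xi$. None of the moment conditions in that statement can be dropped.

**Theorem 2.**

(a) If $\sigma^2<\infty$ and at least one of $S$ and $\xi$ fails to be centered with finite variance, then $\operatorname{Bcap}(\xi[0,n])/\sqrt n\to\infty$ in probability.

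(b) If both walks are centered with finite variance and $\sigma^2=\infty$, then $\operatorname{Bcap}(\xi[0,n])/\sqrt n\to0$ in probability.

**Theorem 3.** Let $\sigma^2<\infty$ and let both walks be centered with finite variance. Let $\lambda$ be the largest eigenvalue of $M_\theta^{-1}M_\xi$. Almost surely,
$$\limsup_{n\to\infty}\frac{\log\log\log n}{\sqrt{2n\log\log n}}\operatorname{Bcap}(\xi[0,n])=\frac{4\pi^2\sqrt{\lambda\det M_\theta}}{\sigma^2}.$$

The proof in [4] relies on the convergence of the branching random walk to the Brownian snake. That convergence requires $\theta(|y|>r)=o(r^{-4})$ [10], so it is unavailable here. We work directly with the nonlinear equation for $u_K$, using test functions in the spirit of Baras–Pierre [5] and Dhersin–Le Gall [9]. The key test function is the squared distance to $K$, which needs only two moments of $\theta$. Section 3 shows that the rescaled hitting probabilities have subsequential limits, and Section 4 identifies them.

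Throughout, $B(z,r)$ is a closed ball and $a=\sigma^2/2$. Constants $c,C$ may depend on the laws and change from line to line.

## 2. Discrete estimates

Let $P^*$ be the transition operator of the reversed walk $S^*$. Write $\mathcal L=P^*-I$, $g=\sum_kP^k$ and $g^*=\sum_kP^{*k}$. Every irreducible walk on $\mathbb Z^5$ satisfies (see [15, §7])
$$\sup_x\mathbb P(S_k=x)\le C(1+k)^{-5/2},\qquad|1-\hat\theta(y)|\ge c|y|^2\ \text{ on }[-\pi,\pi]^5.\tag{2.1}$$

Let $\psi(s)=\sum_k\mu(k)(1-s)^k-1+s$ on $[0,1]$. It is convex and increasing. Since $\psi''$ is nonincreasing, $\psi(s)/s^2$ is nonincreasing, from $a$ at $0+$ to $\mu(0)$ at $1$.

Fix a finite nonempty set $K$ and write $u=u_K$. Then $u>0$, $u=1$ on $K$, and $u\le g\mathbf 1_K$ by a first moment bound. Conditioning on the first generation gives
$$Pu-u=\psi(Pu)=:Au^2\quad\text{on }K^c.$$
Set $A=1$ on $K$. As $\psi(s)\le\mu(0)s$, we have $u\le Pu\le Cu$ on $K^c$. If $a<\infty$, it follows that $Pu\le u(1+Cu)$ there. Hence
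$$\mu(0)\le\psi(u)/u^2\le A\le a+Cu.\tag{2.2}$$

**Lemma 2.1.** Let $z\ge0$ be bounded, with $P^kz\to0$ pointwise and $(z-Pz)_+$ finitely supported. Then $z-Pz$ is summable. The flux $\Phi(z)=\sum_x(z-Pz)(x)$ is nonnegative and is monotone in $z$. If $z(x)/g(x,0)$ has a limit at infinity, that limit is $\Phi(z)$.

*Proof.* With $h=z-Pz$ we have $z=gh_+-gh_-$, and $gh_+$ is bounded. For finite $D$, let $H_D(x)$ be the probability that $S^*$ started at $x$ visits $D$. Then $H_D=g^*e_D$, where $e_D=-\mathcal LH_D\ge0$ is supported on $D$. Therefore
$$0\le\langle z,e_D\rangle=\langle h_+,H_D\rangle-\langle h_-,H_D\rangle\longrightarrow\Phi(z)\quad\text{as }D\uparrow\mathbb Z^5.$$
This gives summability, positivity and monotonicity. The last claim follows because $e_D\to0$ pointwise and $\langle g(\cdot,0),e_D\rangle=1$ when $0\in D$. ∎

So (1.1) is well defined and monotone in $K$. If $\eta$ equals a constant $\eta_\infty$ outside a finite set, summation by parts gives
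$$\eta_\infty\Phi(z)=\langle z,\mathcal L\eta\rangle-\langle\eta,Pz-z\rangle.\tag{2.3}$$
If also $\eta\ge0$ and $\eta=0$ on $K$, then
$$\eta_\infty\operatorname{Bcap}(K)=\langle u,\mathcal L\eta\rangle-\langle\eta,Au^2\rangle\le\sum_x\sup_{0\le s\le1}\big(s\mathcal L\eta(x)-\eta(x)\psi(s)\big).\tag{2.4}$$

The next lemma sharpens one half of the energy comparison of [1].

**Lemma 2.2.** Let $\sigma^2<\infty$. Then $\|u\|_2^2\le C\#K$, and for every probability measure $\nu$ on $K$,
$$\frac1{\operatorname{Bcap}(K)}\le\sum_x\big(a+Cu(x)\big)\,g\nu(x)^2.$$

*Proof.* The first claim follows from $0\le\Phi(u)\le\#K-\mu(0)\sum_{K^c}u^2$.

Let $\kappa=Au$. For $m\in\{1,2\}$ define
$$\eta_m(x)=\mathbb E_x\prod_{k\ge0}\frac{\mathbf 1\{S^*_k\notin K\}}{1+m\kappa(S^*_k)}.$$
Then $\eta_m=0$ on $K$, and $\mathcal L\eta_m=m\kappa\eta_m$ on $K^c$. Also $1-\eta_m\le Cg^*g\mathbf 1_K$, which is finite by (2.1). Thus $P^{*k}(1-\eta_m)\to0$ and $1-\eta_m=g^*\mathcal L\eta_m$. By Fubini, $\langle1-\eta_m,u-Pu\rangle=\langle\mathcal L\eta_m,u\rangle$. Adding $\langle\eta_m,u-Pu\rangle$ gives
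$$\operatorname{Bcap}(K)=\sum_KP^*\eta_m+(m-1)\sum_{K^c}Au^2\eta_m.\tag{2.5}$$

Take $m=2$ and $f=\sqrt{\eta_2}$. Put $h=\sqrt{P^*\eta_2}$ on $K$ and $h=\kappa f$ on $K^c$. Then (2.5) says that $\operatorname{Bcap}(K)=\sum h^2/A$. Since $P^*f\le\sqrt{P^*\eta_2}$ and $\sqrt{1+2\kappa}\le1+\kappa$, we have $\mathcal Lf\le h$. Since $0\le 1-f\le1-\eta_2$, iteration yields $1-f\le g^*h$. Hence
$$1=\langle\nu,1-f\rangle^2\le\langle g\nu,h\rangle^2\le\operatorname{Bcap}(K)\sum A\,(g\nu)^2,$$
and (2.2) finishes the proof. ∎

For $m=1$, (2.5) is Zhu's sum of escape probabilities. Indeed, off $K$, $(1+\kappa)^{-1}=u/Pu=\sum_k\mu((k,\infty))(1-Pu)^k$ is the probability that the adjoint branching random walk avoids $K$.

**Convention.** From now on, except in the proof of Theorem 2(a), $\theta$ is centered with finite variance. We apply $M_\theta^{-1/2}$ to everything, including $\xi$ and $X$. Then $\theta$ has identity covariance, and the lattice has $\varrho=\sqrt{\det M_\theta}$ points per unit volume. Except in the proof of Theorem 2(b), we assume $\sigma^2<\infty$.

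Write $d=d(\cdot,K)$ for the distance to $K$. For $R\ge1$ put
$$W_R(K)=\sum_{x:\,d(x)<R}(1+d(x))^{-2}.$$
This is monotone in $K$. If $N(\rho)$ balls of radius $\rho$ cover $K$, then
$$W_R(K)\le C\sum_{\rho=2^j,\ 1\le\rho\le2R}\rho^3N(\rho).\tag{2.6}$$

**Lemma 2.3.** We have $\mathcal L\big((d\wedge R)^2\big)\le5\cdot\mathbf 1\{d<R\}$, and
$$R^2\operatorname{Bcap}(K)+\sum(d\wedge R)^2u^2+\sum_{d<R}u\le CW_R(K).$$

*Proof.* If $d(x)\ge R$, the function $(d\wedge R)^2$ is maximal at $x$. Otherwise take $z\in K$ nearest to $x$ and use $P^*(d^2)(x)\le\mathbb E|x-S_1-z|^2=d(x)^2+5$. This proves the first claim. By (2.4),
$$R^2\operatorname{Bcap}(K)+\mu(0)\sum(d\wedge R)^2u^2\le5\sum_{d<R}u.$$
Add $\sum_{d<R}u$ to both sides and use $6u\le\frac12\mu(0)d^2u^2+C(1+d)^{-2}$. ∎

Let $\chi$ be smooth and constant outside a compact set, and put $\chi_R=\chi(\cdot/R)$. As $R\to\infty$,
$$\mathcal L\chi_R=\tfrac12\Delta\chi_R+e_R,\qquad\|e_R\|_\infty=o(R^{-2}),\qquad\|e_R\|_2=o(R^{1/2}),\tag{2.7}$$
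uniformly over rotations and translations of $\chi$. Indeed, the second order Taylor remainder for a step $y$ is at most $CR^{-2}\min(|y|^2,|y|^3/R)$ and is supported on $O(R^5)$ sites. Minkowski's inequality and dominated convergence give (2.7).

**Lemma 2.4.** The kernel $\Gamma(x)=\langle g\delta_0,g\delta_x\rangle$ satisfies $\Gamma(x)\le C/(1+|x|)$, and $\Gamma(x)\sim1/(4\pi^2\varrho|x|)$ as $x\to\infty$.

*Proof.* We have $\Gamma(x)=\sum_{k,l}\mathbb P(S'_l-S_k=x)$, with $S'$ an independent copy of $S$. Split the $N=k+l$ steps into two halves. One half must have a sum of norm at least $|x|/2$. Apply Chebyshev's inequality to that half and (2.1) to the other:
$$\mathbb P(S'_l-S_k=x)\le C(1+N)^{-5/2}\min(1,N/|x|^2).$$
Summing gives the upper bound.

Replacing $\theta$ by $(\theta+\delta_0)/2$ doubles $g$, halves the covariance and removes periodicity. We may therefore use the local limit theorem [15, §7]. Dominated convergence, justified by the last display, gives
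$$\Gamma(x)\sim\varrho^{-1}\int_0^\infty t\,(2\pi t)^{-5/2}e^{-|x|^2/2t}\,dt=\frac1{4\pi^2\varrho|x|}.\qquad∎$$

## 3. Compactness

A *solution* means a nonnegative $C^2$ solution of $\frac12\Delta w=aw^2$. For compact $K$, the maximal solution on $K^c$ is $U_K=V_K/a$. It obeys the Keller–Osserman bound $U_K\le Cd(\cdot,K)^{-2}$; see [12, Chapters V–VI].

Let $w$ be a solution on $K^c$, with $K\subset B(z,r)$. Since $w$ is subharmonic and vanishes at infinity,
$$w(x)\le(2r/|x-z|)^3\max_{\partial B(z,2r)}w\qquad\text{for }|x-z|\ge2r.$$
Let $\eta$ be smooth, equal to $0$ near $K$ and to $1$ near infinity. Then $\Delta(\eta w)=O(|x|^{-6})$, and $\eta w$ is the convolution of $-\frac12\Delta(\eta w)$ with $(4\pi^2|x|^3)^{-1}$. Integration by parts gives
$$F(w):=4\pi^2\lim_{x\to\infty}|x|^3w(x)=\tfrac12\int w\Delta\eta-a\int\eta w^2.\tag{3.1}$$
Apply Harnack's inequality to $\Delta w=(2aw)w$, whose coefficient is $O(r^{-2})$ outside $B(z,3r/2)$. Together with the decay bound above, it gives
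$$w(x)\ge cF(w)r^{-3}\qquad\text{for }2r\le|x-z|\le4r.\tag{3.2}$$
Note that $F(U_K)=8\pi^2\sigma^{-2}\operatorname{BScap}(K)$. Below, $[x]$ denotes the lattice point whose cell contains $x$.

**Proposition 3.1.** Let $R=R_n\to\infty$, let $K\subset\mathbb R^5$ be compact, and let $K_n$ be finite nonempty lattice sets with
$$\sup_{y\in K_n}d(y/R,K)\to0,\qquad W_R(K_n)=O(R^3).$$
Along a subsequence, $w_n=R^2u_{K_n}([R\,\cdot])$ converges to a solution $w$ on $K^c$, in $L^2(\Omega_\delta)$ for every $\delta>0$, where $\Omega_\delta=\{d(\cdot,K)>\delta\}$. Along this subsequence, $\operatorname{Bcap}(K_n)/R\to\varrho F(w)$.

*Proof.* Write $u=u_{K_n}$ and $d=d(\cdot,K_n)$. Lemma 2.3 and (2.7) give, for each $\delta>0$ and each fixed test function,
$$\sum_{d<R}u\le CR^3,\qquad\sum_{d\ge\delta R}u^2\le C_\delta R,\qquad\langle u,|e_R|\rangle=o(R).\tag{3.3}$$

*Step 1: large values and tails.* We use a version of Kato's inequality. Fix $\delta$ and a smooth $\eta\ge0$ that vanishes near $K$ and equals $1$ on $\Omega_{\delta/2}$. Choose $\rho$ with $\Omega_{\delta/2}^c\subset B(0,\rho)$, and put $v=R^{-4}g\mathbf 1_{B(0,2\rho R)}$. Then $Pv\le v$. By (2.1), $v\le CR^{-2}$. By Chebyshev's inequality, $v\ge cR^{-2}$ on $B(0,\rho R)$.

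Split the series defining $v$ at time $NR^2$. By (2.1), the late part has squared $\ell^2$ norm at most $CRN^{-1/2}$. For $M\ge4\rho$, the early part has mass at most $CR^3N^2/M^2$ outside $B(0,MR)$, again by Chebyshev. So the functions $v_n=R^2v([R\,\cdot])$ are uniformly bounded, and
$$\lim_{M\to\infty}\limsup_n\int_{|x|>M}v_n^2=0.$$

Let $T\ge1$ and $z=(u-Tv)_+$. Off $K_n$,
$$Pz\ge(Pu-Tv)_+\ge z+Au^2\mathbf 1\{u>Tv\}.$$
Lemma 2.1 gives $\Phi(z)\ge0$. So by (2.3), (3.3) and the bound $z\le\min(u,u^2/(Tv))$,
$$\mu(0)\sum\eta_Ru^2\mathbf 1\{u>Tv\}\le\langle z,\mathcal L\eta_R\rangle\le CR/T+o(R).$$
After rescaling,
$$\limsup_n\int_{\Omega_\delta}(w_n-Tv_n)_+^2\le C/T.\tag{3.4}$$

*Step 2: a Caccioppoli estimate.* Let $t=T/R^2$, $\tilde u=u\wedge t$ and $J(s)=\int_0^s(r\wedge t)\,dr$. For $s,s'\ge0$,
$$J(s')-J(s)\ge J'(s)(s'-s)+\tfrac12(s'\wedge t-s\wedge t)^2.$$
Take $0\le\chi\in C_c^\infty(K^c)$. Since $Pu\ge u$ off $K_n$ and $J(u)\le tu$, for large $n$ we get
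$$\tfrac12\sum_{x,y}\chi_R(x)\theta(y)\big(\tilde u(x+y)-\tilde u(x)\big)^2\le\langle J(u),\mathcal L\chi_R\rangle\le t\langle u,|\mathcal L\chi_R|\rangle\le CT/R.$$
By irreducibility, each basis vector of the lattice is a finite sum of points in the support of $\theta$. Hence, on each compact subset of $K^c$, translating $w_n\wedge T$ by a small vector $h$ changes it by $O(|h|+1/R)$ in $L^2$. By the Kolmogorov–Riesz theorem, $(w_n\wedge T)_n$ is precompact in $L^2_{\rm loc}(K^c)$ for every $T$. Together with (3.4) and the properties of $v_n$, this makes $(w_n)$ precompact in each $L^2(\Omega_\delta)$.

*Step 3: the limit.* Take a diagonal subsequence converging to some $w$ in these spaces and almost everywhere. By (2.2), $A([R\,\cdot])w_n^2\to aw^2$ in $L^1(\Omega_\delta)$. We can now divide the identity in (2.4) by $R$ and pass to the limit, using (2.7) and (3.3).

Test functions in $C_c^\infty(K^c)$ give $\frac12\Delta w=aw^2$ in the sense of distributions. So $w$ is subharmonic, hence locally bounded, hence smooth by elliptic regularity. The test function $\eta$ and (3.1) give $\operatorname{Bcap}(K_n)/R\to\varrho F(w)$. ∎

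## 4. Identifying the limit

Let $X$ be as in Theorem 1. For a compact interval $I$ of positive length, put
$$K_I=\overline{X(I)},\qquad\mathcal E(I)=|I|^{-2}\iint_{I^2}|X_s-X_{s'}|^{-1}\,ds\,ds'.$$
Write $K_t=K_{[0,t]}$. Both $\operatorname{diam}K_I$ and $\mathcal E(I)$ have finite moments of every order $p<\alpha$. For $\mathcal E(I)$ this follows from Jensen's inequality and $\mathbb E|X_s|^{-p}=Cs^{-p/\alpha}$, where $C<\infty$ because $X_1$ has a bounded density.

**Proposition 4.1.** Fix $0<t<t'$. Almost surely the following holds. Let $w$ be any solution on $K_{t'}^c$ such that, for some $c_0>0$,
$$w(x)\ge\frac{c_0}{r^3\mathcal E(I)}\quad\text{whenever }I\subset[0,t'],\ K_I\subset B(z,r),\ 2r\le|x-z|\le4r,\ x\notin K_{t'}.\tag{4.1}$$
Then $F(w)\ge F(U_{K_t})$.

*Proof.* *Step 1: covering the path.* For $k\ge1$ let $\delta=2^{-k/\alpha}$, so that $2^{-k}\le\delta\le2^{-k/2}$. Define $T_0=0$, $T_{i+1}=\inf\{s>T_i:|X_s-X_{T_i}|>\delta\}$ and $z_i=X_{T_i}$. The balls $B(z_i,\delta)$ with $T_i\le t$ cover $K_t$, and likewise for $t'$. By scaling and the renewal theorem, $G_k=\#\{i:T_i\le t'\}$ has mean at most $C2^k$.

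Fix $i$. Put $I_j=T_i+(t'-t)[2^{-j-1},2^{-j}]$ for $1\le j<k$, and $I_k=T_i+(t'-t)[0,2^{-k}]$. The variables
$$Y_j=\max\big(2^{j/\alpha}\operatorname{diam}K_{I_j},\ 2^{-j/\alpha}\mathcal E(I_j)\big),\qquad1\le j\le k,$$
are independent of each other and of the past at time $T_i$. By scaling they have only two possible laws.

For a constant $M\ge1$, call the scale $j$ *good* if $Y_l\le M2^{7(l-j)/(8\alpha)}$ for all $l\in[j,k]$. If $j$ is good, summing diameters gives
$$K_{I_j}\subset B(z_i,r_j),\qquad\mathcal E(I_j)\le M2^{j/\alpha},\qquad\text{where }r_j=C_\alpha M2^{-j/\alpha}\ge\delta.\tag{4.2}$$
A given $l$ violates the condition for at most $D_l=\lceil\frac{8\alpha}7\log_2^+(Y_l/M)\rceil$ values of $j$. Since $2^{3D_l/4}\le1+2(Y_l/M)^{6\alpha/7}$, we can fix $M$ so that $\mathbb E2^{3D_l/4}\le2^{1/20}$.

Call the index $i$ *bad* if it has fewer than $k/5$ good scales. This forces $\sum_lD_l\ge4k/5$, which has probability at most $2^{k/20-3k/5}=2^{-11k/20}$. So the number $G'_k$ of bad indices with $T_i\le t$ has mean at most $C2^{9k/20}$. By Borel–Cantelli, almost surely,
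$$G_k\le4^k\text{ for large }k,\qquad\delta^3G_k\to0,\qquad\delta G'_k\to0.\tag{4.3}$$
Fix a path satisfying (4.3). From now on, probabilities refer to a standard Brownian motion $\beta$ started at a point $x$ with $d(x,K_{t'})>4r_1$. It hits a ball $B(z_i,2\delta)$ with probability at most $C\delta^3$. By (4.3), it almost surely never hits $K_{t'}$.

*Step 2: Feynman–Kac.* Let $U=U_{K_t}$. Let $\tau_i$ be the hitting time of $B(z_i,2\delta)$, and $\tau=\min\{\tau_i:T_i\le t\}$. Up to time $\tau$ we have $U(\beta)\le C\delta^{-2}$. By Itô's formula,
$$U(\beta_s)e^{-a\int_0^sU(\beta)}\qquad\text{and}\qquad(U-w)(\beta_s)e^{-a\int_0^s(U+w)(\beta)}$$
are local martingales. Stopped at $\tau$, the first is a bounded martingale that tends to $0$ on $\{\tau=\infty\}$. The second, stopped at $\tau$, is bounded above and so is a submartingale. Hence, for every $L>0$,
$$\begin{aligned}(U-w)(x)&\le\mathbb E\Big[U(\beta_\tau)e^{-a\int_0^\tau(U+w)(\beta)};\ \tau<\infty\Big]\\&\le e^{-aL}U(x)+C\delta^{-2}\sum_{i:\,T_i\le t}\mathbb P\Big(\tau_i<\infty,\ \int_0^{\tau_i}w(\beta)\le L\Big).\end{aligned}\tag{4.4}$$
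The bad indices contribute at most $C\delta G'_k$, which tends to $0$.

If $i$ is not bad, it has at least $k/10$ good scales of the same parity. Their annuli $\{2r_j<|y-z_i|<4r_j\}$ are disjoint, because $r_j\ge2r_{j+2}$. By (4.1) and (4.2), $w\ge c_1r_j^{-2}$ on the annulus of scale $j$.

Before $\tau_i$, the motion must hit each sphere $\partial B(z_i,3r_j)$ and then move a distance $r_j$, staying in the annulus meanwhile. Let $\vartheta$ be the exit time of Brownian motion from the unit ball. Choose $\gamma$ with $\mathbb Ee^{-\gamma c_1\vartheta}\le2^{-50}$. By the strong Markov property, the probability in (4.4) is at most $e^{\gamma L}2^{-5k}$. These indices therefore contribute at most $C4^k\cdot4^ke^{\gamma L}2^{-5k}$, which also tends to $0$.

Let $k\to\infty$ and then $L\to\infty$. We get $U(x)\le w(x)$ for all large $|x|$, so $F(U)\le F(w)$. ∎

## 5. Proof of Theorem 1

We use three standard facts; see [13, §2]. The sequence $b_n$ is regularly varying with index $1/\alpha$. The processes $X^n=\xi_{\lfloor n\cdot\rfloor}/b_n$ converge in law to $X$. By the local limit theorem, $\sup_x\mathbb P(\xi_k=x)\le Cb_k^{-5}$.

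Fix an integer $T\ge1$ and $p\in(1,\alpha)$. Put $R=b_n$ and
$$\Theta_n=R^{-3}W_R(\xi[0,Tn]),\qquad H_n=\iint_{[0,T]^2}\big(R^{-1}+|X^n_s-X^n_{s'}|\big)^{-p}\,ds\,ds'.$$

**Lemma 5.1.** The sequence $(H_n)$ is bounded in $L^1$, and $(\Theta_n)$ is bounded in $L^q$ for every $q<\infty$.

*Proof.* The local bound gives $\mathbb E(1+|\xi_k|)^{-p}\le Cb_k^{-p}$. Since $p<\alpha$, Karamata's theorem gives the first claim.

For $1\le\rho\le2R$, let $m=\lceil cn(\rho/R)^{5/2}\rceil$. Potter's bound gives $b_k\le C(k/n)^{2/5}R$ for $1\le k\le n$. The variables $\max_{i\le k}|\xi_i|/b_k$ are tight, so $\mathbb P(\max_{i<m}|\xi_i|\le\rho)\ge1/2$ if $c$ is small.

Cover the path by starting a new ball of radius $\rho$ each time the walk leaves the current one. The number of balls is dominated by a sum of $\lfloor Tn/m\rfloor+1$ geometric variables of parameter $1/2$. Thus $\|N(\rho)\|_{L^q}\le C_q(R/\rho)^{5/2}$. By (2.6), $\|\Theta_n\|_{L^q}\le C_q\sum_\rho(\rho/R)^{1/2}\le C_q$. ∎

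In our coordinates, $Z_t=\varrho F(U_{K_t})$. The set function $\operatorname{BScap}$ is monotone and subadditive, and equals $Cr$ on balls of radius $r$ [3, Proposition 1.3]. The image of a short time interval under a càdlàg path is covered by two small balls. Hence $Z$ is continuous, with $Z_0=0$.

By Lemma 5.1 and Skorokhod's representation, every subsequence has a further subsequence along which we may assume that $(X^n,\Theta_n,H_n)$ converges almost surely. Fix an outcome for which this convergence holds, $X$ is continuous at rational times, and Proposition 4.1 holds for all rational $t<t'$.

For an interval $I\subset[0,T]$ with rational endpoints, let $K_n^I=\{\xi_{\lfloor ns\rfloor}:s\in I\}$. These sets satisfy the hypotheses of Proposition 3.1 with $K=K_I$. By diagonal extraction, any subsequence has a further one that yields limits $w^I$ for all such $I$. These limits are monotone in $I$.

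Let $\nu$ be the image of the uniform law on $I$ under $s\mapsto\xi_{\lfloor ns\rfloor}$. Lemmas 2.2 and 2.4 give
$$\frac R{\operatorname{Bcap}(K_n^I)}\le\frac C{|I|^2}\iint_{I^2}\frac{ds\,ds'}{R^{-1}+|X^n_s-X^n_{s'}|}.$$
The integrands converge almost everywhere and are bounded in $L^p$, since $H_n$ is bounded. So the right side tends to $C\mathcal E(I)$, and
$$F(w^I)\ge c/\mathcal E(I)>0.$$
By (3.2) and monotonicity, $w^{[0,t']}$ satisfies (4.1) for rational intervals. Every interval $I$ contains a rational interval $I'$ of at least half its length, and then $\mathcal E(I')\le4\mathcal E(I)$. So (4.1) holds for all intervals.

Proposition 4.1 and the maximality of $U_{K_{t'}}$ now give
$$Z_t\le\varrho F(w^{[0,t']})\le Z_{t'}\qquad\text{for rational }0<t<t'\le T.$$
Letting $t\uparrow t'$, we obtain $\varrho F(w^{[0,t']})=Z_{t'}$, and in particular $Z_{t'}>0$. This value does not depend on the last extraction, so $\operatorname{Bcap}(\xi[0,nt'])/R\to Z_{t'}$ for every rational $t'\le T$. The functions of $t'$ are monotone and their limit is continuous, so the convergence is uniform on $[0,T]$.

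This proves the joint convergence in law. The moments converge because $\operatorname{Bcap}(\xi[0,Tn])/R\le C\Theta_n$ by Lemma 2.3. ∎

## 6. Proof of Theorem 2

(a) Here we work on $\mathbb Z^5$. Let $\phi$ be the characteristic function of $\xi_1$, and let $\nu=n^{-1}\sum_{i<n}\delta_{\xi_i}$. Summing geometric series gives $\mathbb E|\hat\nu|^2\le C\min\big(1,(n|1-\phi|)^{-1}\big)$. Apply Parseval's identity to $\sum_ks^kP^k\nu$ and let $s\uparrow1$, using $|1-\hat\theta|\le2|1-s\hat\theta|$. After rescaling,
$$\sqrt n\,\mathbb E\|g\nu\|_2^2\le C\int_{\sqrt n[-\pi,\pi]^5}\min\Big(1,\frac1{n|1-\phi(y/\sqrt n)|}\Big)\frac{dy}{\big(n|1-\hat\theta(y/\sqrt n)|\big)^2}.$$
By (2.1), the integrand is at most $C\min(1,|y|^{-2})|y|^{-4}$, which is integrable on $\mathbb R^5$.

Suppose that $\xi_1$ is not centered with finite variance. We claim that $n|1-\phi(y/\sqrt n)|\to\infty$ for almost every $y$. If the second moment is infinite, then $\mathbb E(y\cdot\xi_1)^2=\infty$ outside a proper subspace, and the claim follows from Fatou's lemma for the real part. Otherwise the mean is nonzero, and the claim follows from the imaginary part. The same argument applies to $\theta$.

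In either case the integral tends to $0$ by dominated convergence. Lemma 2.2 concludes the proof.

(b) Let $R=\sqrt n$ and $K=\xi[0,n]$. The first claim of Lemma 2.3 does not involve $\mu$. With (2.4), it gives
$$R^2\operatorname{Bcap}(K)\le\sum_{d<R}\ \sup_{0\le s\le1}\big(5s-d^2\psi(s)\big).$$
The supremum is at most $5$. It is $o(d^{-2})$ as $d\to\infty$, because $\psi(s)/s^2\to\infty$ as $s\to0$. So for every $\varepsilon>0$, the right side is at most $C_\varepsilon n+\varepsilon W_R(K)$. Divide by $R^3$ and use Lemma 5.1. ∎

## 7. Proof of Theorem 3

Put $c_*=2\pi^2\varrho/a=4\pi^2\varrho/\sigma^2$.

### 7.1 Sets close to a curve

**Proposition 7.1.** Fix $C_0$. Suppose that the finite set $K$ lies within distance $r$ of a curve of length at most $L$, and that $W_r(K)\le C_0Lr^2$. Then, uniformly as $r\to\infty$ and $L/r\to\infty$,
$$\operatorname{Bcap}(K)\le(c_*+o(1))\frac L{\log(L/r)}.$$

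*Proof.* *A building block.* Fix $\varepsilon\in(0,1/10)$. For a large integer $q$, there is a smooth $h:\mathbb R^5\to[0,1]$ with three properties. It equals $1$ within distance $5/q$ of the segment $[0,1]\times\{0\}$, it vanishes at distance more than $1$ from that segment, and
$$\int(\tfrac12\Delta h)^2\le2\pi^2(1+9\varepsilon)/\log q.\tag{7.1}$$

To see this, take $h(s,y)=h_1(s)h_2(y)$ on $\mathbb R\times\mathbb R^4$. Here $h_1$ is a cutoff equal to $1$ on $[-\varepsilon,1+\varepsilon]$ and supported in $[-2\varepsilon,1+2\varepsilon]$, and $h_2(y)=H(-\log|y|/\log q)$. The smooth function $H$ is $0$ on $(-\infty,\varepsilon]$ and $1$ on $[1-\varepsilon,\infty)$, with $0\le H'\le1+3\varepsilon$. Then
$$\tfrac12\Delta h_2=\frac{-H'+H''/(2\log q)}{|y|^2\log q},\qquad\int h_2^2\le Cq^{-4\varepsilon}.$$
The unit sphere of $\mathbb R^4$ has area $2\pi^2$, so (7.1) holds for large $q$. Fix such a $q$. Constants may now depend on $q$ and $h$.

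*Covering by segments.* Let $s_j=Lq^{j-N}$ for $0\le j\le N$, where $N$ is chosen so that $r\le s_0<qr$. Thus $N\log q\sim\log(L/r)$. Parametrize the curve by a $1$-Lipschitz map $\gamma$ on $[0,L]$, and let $\gamma_j$ be its linear interpolation with mesh $s_j$. As in Jones's work [11], the curve is nearly straight at most scales. We need only that martingale differences are orthogonal, which gives
$$\sum_{j=1}^N\int|\gamma'_{j-1}-\gamma'_j|^2\le L.$$

Let $I$ be an interval of the mesh $s_j$. If $|\gamma_{j-1}-\gamma_j|\le s_{j-1}$ on $I$, then $\gamma(I)$ lies within $2s_{j-1}$ of a segment of length $s_j$ containing its chord. Otherwise $\int_I|\gamma'_{j-1}-\gamma'_j|^2\ge s_j/q^2$, and we use $q$ segments of length $s_j$, one meeting each of the $q$ subarcs.

For each $j\in[1,N]$ we obtain $M_j$ segments of length $s_j$. They all meet $\gamma$, their $2s_{j-1}$-neighborhoods cover $\gamma$, and
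$$s_jM_j\le qL,\qquad\sum_js_jM_j\le(N+q^3)L.\tag{7.2}$$

*The test function.* Attach to each segment a copy of $h$ scaled by $s_j$, and let $\varphi_j$ be the maximum of the $M_j$ copies. Then $\varphi_j=1$ within distance $3s_{j-1}$ of $\gamma$, and $\varphi_j=0$ at distance more than $2s_j$. With $d=d(\cdot,K)$, put
$$\zeta=1+\sum_{j=1}^N(1-\varphi_j),\qquad\eta=\zeta^2-1+\min(1,d^2/r^2).$$
Then $\eta=0$ on $K$ and $\eta_\infty=(N+1)^2$.

Let $n_j(y)=\#\{i\ge j:s_i<|y|\}$. If $d(x,\gamma)\le2s_j$, then $\sum_{i>j}(1-\varphi_i(x-y))\le n_j(y)$. Moreover, uniformly in $j$,
$$\mathbb E\,n_j(S_1)^2\le4s_j^{-2}\,\mathbb E\big[|S_1|^2;|S_1|>r\big]=o(s_j^{-2}).$$
We bound the summands on the right of (2.4) in three cases.

*Case 1: $d(x)<r$.* Then $\zeta(x)=1$, and $\mathcal L\eta(x)\le Cr^{-2}$ by Lemma 2.3 and the bound on $n_0$. The summand is at most $Cr^{-2}(1+d(x))^{-2}$. These points contribute $O(L)$ in total.

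*Case 2: $d(x)\ge r$ and all $\varphi_j(x)$ vanish.* Then $\eta$ is maximal at $x$, and the summand is $0$.

*Case 3: $d(x)\ge r$ and some $\varphi_j(x)>0$.* Take the smallest such $j$, and let $h_*$ be a copy of $h$ realizing $\varphi_j(x)$. Then $\zeta(x)\ge j$, $\eta(x)=\zeta(x)^2$, and
$$\eta(x-y)\le\big(\zeta(x)+h_*(x)-h_*(x-y)+n_j(y)\big)^2.$$
Expanding the square and using (2.7), we get
$$\mathcal L\eta(x)\le2\zeta(x)t(x),\qquad t(x)=\tfrac12|\Delta h_*(x)|+\big(o(1)+C/j\big)s_j^{-2}.$$
Now $t(x)\to0$ uniformly, and $\sup_s(\tau s-\psi(s))\sim\tau^2/(4a)$ as $\tau\downarrow0$. So the summand is at most $(1+o(1))t(x)^2/a$. By Riemann approximation, the points assigned to one copy $h_*$ contribute at most
$$\frac{\varrho s_j}a\Big(\int(\tfrac12\Delta h)^2+o(1)+\frac Cj\Big).$$

Summing over all copies with (7.1) and (7.2),
$$(N+1)^2\operatorname{Bcap}(K)\le(1+9\varepsilon+o(1))\frac{c_*NL}{\log q}+O(L\log N).$$
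Since $\varepsilon$ is arbitrary, the proposition follows. ∎

### 7.2 The upper bound

In our coordinates, $\lambda$ is the largest eigenvalue of the covariance of $\xi_1$. Put
$$\ell=\ell_n=\log\log n,\qquad r=r_n=\sqrt{n/\ell},\qquad L=L_n=\sqrt{2\lambda}\,\ell r.$$
Theorem 3 says that $\limsup\operatorname{Bcap}(\xi[0,n])\log\ell/L=c_*$.

Let $\omega_i=\xi_i-\xi_{i-1}$. As in de Acosta [7], for each $c>0$, almost surely,
$$\sum_{i\le n}|\omega_i|\mathbf 1\{|\omega_i|>cr_n\}=o(L_n).\tag{7.3}$$
Indeed, $r_i$ is eventually increasing and $\sum_{3\le i\le m}L_i^{-1}\le Cr_m$. Hence $\sum_iL_i^{-1}\mathbb E[|\omega_1|;|\omega_1|>cr_i]\le C\mathbb E|\omega_1|^2$, and Kronecker's lemma applies.

Fix a small $\varepsilon>0$, and let $n$ run through $n_k=\lfloor(1+\varepsilon)^k\rfloor$. Along this sequence, events of probability $O(e^{-\gamma\ell})$ with $\gamma>1$ occur only finitely often.

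Let $T_\rho$ be the exit time of $\xi$ from $B(0,\rho)$. As before, start a new ball of radius $\rho$ at each exit, and let $N(\rho)$ be the number of balls used by time $n$. For $s,m>0$,
$$\mathbb P(N(\rho)-1\ge m)\le e^{sn}\big(\mathbb Ee^{-sT_\rho}\big)^m.\tag{7.4}$$

Take a finite set of unit vectors $e$ such that $\max_ee\cdot x\ge(1-\varepsilon)|x|$ for all $x$. Donsker's theorem and the Laplace transform of one-dimensional Brownian hitting times give, for a large fixed $D$ and all large $n$,
$$\mathbb Ee^{-T_{Dr}/r^2}\le C_\varepsilon e^{-(1-\varepsilon)D\sqrt{2/\lambda}}+o(1)\le e^{-(1-2\varepsilon)D\sqrt{2/\lambda}}.$$
With $\rho=Dr$, $s=r^{-2}$ and $m=(1+3\varepsilon)L/(Dr)$, the bound in (7.4) is at most $e^{-(1+2\varepsilon-12\varepsilon^2)\ell}$. So eventually there are at most $m$ exits.

Join the centers of the successive balls by a polygon. An edge ending at time $i$ has length at most $(D+1)r+|\omega_i|\mathbf 1\{|\omega_i|>r\}$. By (7.3), if $D$ is large, the polygon eventually has length at most $(1+5\varepsilon)L$. The range lies within distance $Dr$ of it.

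Kolmogorov's inequality gives $\sup_{\rho\ge1}\mathbb Ee^{-T_\rho/\rho^2}<1$. By (7.4), for a large constant $C_1$,
$$\mathbb P\big(N(\rho)-1\ge C_1n/\rho^2\big)\le e^{-8D^2n/\rho^2}.$$
The sum over dyadic $\rho\le2Dr$ is $O(e^{-2\ell})$. By (2.6), eventually $W_{Dr}(\xi[0,n])\le Cnr=O(Lr^2)$.

Proposition 7.1 now gives $\operatorname{Bcap}(\xi[0,n])\le(1+6\varepsilon)c_*L/\log\ell$ for $n=n_k$ and large $k$. Interpolate by monotonicity and let $\varepsilon\to0$ to obtain the upper bound.

### 7.3 The lower bound

Let $e$ be a unit eigenvector for $\lambda$. For $n=n_k$, define $\tau_0=0$,
$$\tau_{j+1}=\min\{i>\tau_j:e\cdot(\xi_i-\xi_{\tau_j})>r\},\qquad J=\lfloor(1-4\varepsilon)L/r\rfloor.$$
Let $q=\lfloor\delta r^2\rfloor$, where $\delta>0$ is chosen below, and put $\nu_j=q^{-1}\sum_{0\le i<q}\delta_{\xi_{\tau_j+i}}$. Call $j$ *good* if
$$\operatorname{supp}\nu_j\subset B(\xi_{\tau_j},r),\qquad\|g\nu_j\|_2^2\le D'/r,\qquad\|g\nu_j\|_4^2\le D'r^{-5/2}.$$
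The first condition forces $\tau_j+q\le\tau_{j+1}$. So goodness is determined by the increments between $\tau_j$ and $\tau_{j+1}$, and these events are independent and equally likely.

The first condition fails with probability at most $C\delta$. Lemma 2.4 and (2.1) give $\mathbb E\|g\nu_0\|_2^2\le Cq^{-1/2}$. Also, by (2.1),
$$\Lambda:=\sup_x\sum_k\mathbb Eg(x,\xi_k)\le C\sum_{k,l}(1+k+l)^{-5/2}<\infty.$$
Expand the fourth power of $g\nu_0(x)$, order the four times, and sum over the last two using the Markov property. This gives
$$\mathbb E\|g\nu_0\|_4^4\le24\Lambda^2q^{-2}\,\mathbb E\|g\nu_0\|_2^2\le Cq^{-5/2}.$$
Taking $\delta$ small and then $D'$ large, we can make the probability $p_0$ of not being good as small as we like. The probability that more than $\varepsilon J$ of the indices $j<J$ are not good is at most $2^Jp_0^{\varepsilon J}$. Since $J\asymp\ell$, we can make this at most $e^{-2\ell}$. So eventually the number $J'$ of good indices $j<J$ is at least $(1-\varepsilon)J$.

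By the Hartman–Wintner law, $e\cdot\xi_m\ge(1-\varepsilon)L_m$ for infinitely many $m$. For a large such $m$, let $n$ be the first $n_k\ge m$. Then $e\cdot\xi_m\ge(1-2\varepsilon)L$. We must have $\tau_J\le m$, since otherwise (7.3) would give
$$e\cdot\xi_m\le J(1+\varepsilon)r+o(L)\le(1-3\varepsilon)L+o(L).$$
So the average $\nu$ of the $J'$ good measures $\nu_j$ is supported on $K=\xi[0,m]$.

The supports of good $\nu_i$ and $\nu_j$ are at distance at least $(|i-j|-2)r$. Use Cauchy–Schwarz when $|i-j|\le2$ and Lemma 2.4 otherwise:
$$a\|g\nu\|_2^2\le\frac a{J'}\Big(\frac{5D'}r+2\sum_{h=1}^J\frac{1+o(1)}{4\pi^2\varrho hr}\Big)=\frac{(1+o(1))\log\ell}{c_*J'r}.$$
The remaining term in Lemma 2.2 is negligible:
$$\sum u_K(g\nu)^2\le\|u_K\|_2\|g\nu\|_4^2\le C\sqrt n\,r^{-5/2}=o(1/L).$$
Therefore, for infinitely many $m$,
$$\operatorname{Bcap}(\xi[0,m])\ge(1-6\varepsilon)\,c_*L_m/\log\ell_m.$$
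Letting $\varepsilon\to0$ completes the proof of Theorem 3. ∎
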